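\documentclass[a4paper,twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Entropy of long flexible chains on the square lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entropy per site $s_M(\rho)$ of mutually avoiding flexible
chains of $M$ monomers which cover a fraction $\rho$ of the square lattice.
Beyond dimers, this function has been estimated through approximations and,
for a few values of $M$, by extrapolation from strips. We prove that it exists
for every $M$ and is the same for closed and periodic boundaries, full
coverage included, so that all classes of strip widths lead to one limit. We
then compare it with the entropy $s_\infty(\rho)$ of a single chain. For all
$M$ and $\rho$ the difference $s_M-s_\infty$ lies between $-(\rho\ln3)/M$ and
$20\sqrt{\rho/M}$, and for $\rho>0$ and large $M$ it exceeds $c(\rho)/M$ with
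$c(\rho)>0$. Thus the entropy of close-packed chains tends to that of
Hamiltonian walks, it does so from above, and at each positive density the
entropy is largest at a finite molecular weight. The main tool is a way of
joining two configurations which leaves no site empty and closes no ring.
\end{abstract}

\maketitle

\section{Introduction}

Dimers are the simplest molecules for which the counting of lattice
configurations is a nontrivial problem. When they cover the square lattice
completely, the entropy per site is known exactly and equals $0.29156\ldots$
\cite{dimer}. At other densities there is no closed expression, but the
thermodynamic limit has long been established \cite{ham}.

Much less is known for flexible chains of $M$ monomers ($M$-mers). Their
entropy $s_M(\rho)$ at density $\rho$ has been treated by mean-field theory
\cite{flory}, on Bethe and Husimi lattices \cite{bethe}, and by series
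expansions \cite{series}. Dantas and Stilck \cite{ds} solved the model
numerically on strips and extrapolated to infinite width for $M=2,3,4,5,7$.
They found that the widths fall into classes which have to be extrapolated
separately. They represented the limit $M\to\infty$ by a single chain, which at
$\rho=1$ is a Hamiltonian walk, and their data suggested that the entropy is
largest at $M=4$. Later transfer matrix studies dealt with high densities on
strips and with semiflexible trimers \cite{later}. For Hamiltonian walks there
is the precise estimate $\ln1.472801\approx0.38717$ \cite{jk}.

The rigorous literature contains lower bounds obtained from special families
of configurations \cite{gkm}, and existence theorems and bounds for one chain
in a square \cite{square,bgj,whit}. Hamiltonian paths on closed strips were
recently compared with Hamiltonian cycles by reflecting and stacking them
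\cite{grid}. We know of no proof that the classes of widths have a common
limit for general $M$, or that $s_M$ tends to the entropy of a single chain,
and of no bound on the rate. The difficulty is greatest at full coverage. Many
strands can be joined into one by an argument of Edwards, reproduced in
\cite{bgj}, but this leaves sites empty. Joining a configuration to its mirror
image avoids empty sites, but produces rings.

Here we settle these questions for all molecular weights and densities. We
glue a configuration to a mirror image which is displaced by one lattice unit
and by one strand. That such a displacement prevents rings is a variant of a
known property of noncrossing matchings \cite{sav}. The construction bounds
the effect of an arbitrary boundary by a constant times its length, uniformly
up to full coverage, and this limits the entropy which chain ends can
contribute. A separate argument shows that their net contribution is positive
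for long chains. No numerical input is used.

Section \ref{entro} defines the entropy and states the results. The gluing
construction is described in section \ref{poly} for a single chain and in
section \ref{fin} for finite $M$. The bounds for long chains are derived in
section \ref{res}. In section \ref{conc} we relate them to the numerical
estimates and say what remains open.

\section{Definition of the entropy}
\label{entro}

The lattice has $m$ columns, $l$ rows and $N=ml$ sites, with closed or
periodic boundaries in each direction. For finite $M\ge2$, a configuration is
a set of disjoint self-avoiding paths with $M$ sites each. For $M=\infty$ it is
one self-avoiding path with at least two sites. Let $\Gamma_M(n)$ be the number
of configurations with $n$ monomers. Instead of an activity $z$ for each
monomer, we use a weight $u=1/z$ for each empty site:
\begin{equation}
W_M(u)=\sum_n\Gamma_M(n)\,u^{N-n}.
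\end{equation}
Full coverage is then the case $u=0$, with $0^0=1$. The potential per site is
\begin{equation}
\label{pot}
g_M(u)=\lim_{m,l\to\infty}\frac1N\ln W_M(u),
\end{equation}
where $N$ is restricted to multiples of $M$ if $u=0$ and $M$ is finite. As in
\cite{ds}, the entropy is the Legendre transform
\begin{equation}
\label{leg}
s_M(\rho)=\inf_{u>0}\,[\,g_M(u)-(1-\rho)\ln u\,].
\end{equation}

To relate this to counting, let $\sigma_M(\rho)$ be the largest limit point of
$N^{-1}\ln\Gamma_M(n)$ along sequences of closed squares with $N\to\infty$ and
$n/N\to\rho$. A diagonal argument shows that it is attained and upper
semicontinuous in $\rho$. Since a configuration is a set of bonds,
$0\le\sigma_M\le\ln4$. For $u>0$ the largest term of $W_M$ gives
\begin{equation}
\label{maxterm}
g_M(u)=\max_\rho\,[\,\sigma_M(\rho)+(1-\rho)\ln u\,].
\end{equation}
Hence $s_M$ is the least concave function above $\sigma_M$, and it is
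continuous on $[0,1]$.

We shall prove the following three statements.
\begin{enumerate}
\item[(i)] For $2\le M\le\infty$ and $u\ge0$, the limit (\ref{pot}) exists. It
depends neither on the boundary conditions nor on how $m$ and $l$ diverge.
Moreover $g_M$ is continuous at $u=0$, so that $s_M(1)=g_M(0)$ is the Boltzmann
entropy of the fully covered lattice.

\item[(ii)] For every finite $M\ge2$ and $0\le\rho\le1$,
\begin{equation}
\label{main}
-\frac{\rho\ln3}{M}\le s_M(\rho)-s_\infty(\rho)\le20\sqrt{\frac{\rho}{M}}.
\end{equation}

\item[(iii)] For every $0<\rho\le1$,
\begin{equation}
\label{above}
\liminf_{M\to\infty}M\,[\,s_M(\rho)-s_\infty(\rho)\,]>0.
\end{equation}
\end{enumerate}

In the next two sections $u\ge0$ is fixed. Whenever we enlarge or glue
patterns, all the added sites are occupied and the original patterns can be
read off from the result. Weights are therefore simply multiplied.

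\section{Gluing in the polymer limit}
\label{poly}

A \emph{pattern} on a rectangle of $a$ columns and $b$ rows is a set of bonds,
each with at least one site in the rectangle, which contains no ring and in
which every site of the rectangle has zero or two bonds. The bonds which leave
the rectangle are called \emph{legs}. A pattern thus consists of disjoint
strands, each running from one leg to another. Apart from boundary
conventions, these are the cow-patches of \cite{bgj}. Let $F(a,b)$ be their
total weight. Straight parallel strands show that $F(a,b)\ge1$.

Number the columns $1,\dots,a$ and let the top legs be at $x_1<\dots<x_k$. Put
$x_0=0$ and $x_{k+1}=a+1$. A \emph{seam} is a new row with sites $0,\dots,a$,
covered by the straight segments
\begin{equation}
[\,x_i,\;x_{i+1}-1\,],\qquad i=0,\dots,k.
\end{equation}
Leg $i$ enters segment $i$ at its left end, and each segment but the last
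receives an upward leg at its right end. The new legs are thus at $x_i-1$. The
sites $0$ and $a$ still lack one bond, and we call them the loose ends.

If site $0$ is discarded and site $a$ receives a leg to the right, we get a
pattern with $a$ columns and $b+1$ rows. The bond between sites $0$ and $1$, if
present, becomes a left leg. No ring appears, since no two old legs are
joined. We call this operation \emph{padding}. It can be applied to any side,
in either direction, and shows that $F$ is nondecreasing in $a$ and $b$. Each
padding moves the top legs one unit to the left, so that after $a$ paddings
none remains.

A pattern is determined by its restrictions to smaller rectangles which tile
it, and these are again patterns. Together with monotonicity this gives
$F(a',b')\le F(a,b)^{\lceil a'/a\rceil\lceil b'/b\rceil}$, and hence
\begin{equation}
\label{gdef}
g(u)\equiv\lim_{a,b\to\infty}\frac{\ln F(a,b)}{ab}
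=\inf_{a,b}\frac{\ln F(a,b)}{ab}\ge0.
\end{equation}
As an infimum of continuous nondecreasing functions of $u$, $g$ is continuous
at $u=0$. We shall see that $g=g_\infty$.

The \emph{state} of the top side consists of the positions of its legs and of
the pairs among them which belong to one strand. By planarity the pairs do not
cross, and no unpaired leg lies inside a pair. Write a closing bracket for the
right member of each pair, an opening bracket for every other leg, and a blank
for a column without a leg. This word determines the state, so there are at
most $3^a$ states.

\begin{figure}[t]
\begin{center}
\setlength{\unitlength}{6mm}
\begin{picture}(9,5)(-1,-2.5)
\thicklines
\multiput(0,0)(1,0){8}{\circle*{0.22}}
\put(-0.6,0){\line(1,0){1.6}}\put(3,0){\line(1,0){1}}
\put(5,0){\line(1,0){1}}\put(7,0){\line(1,0){0.6}}
\put(2,-2){\line(0,1){2}}\put(7,-2){\line(0,1){2}}\put(2,-2){\line(1,0){5}}
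\put(3,-1){\line(0,1){1}}\put(5,-1){\line(0,1){1}}\put(3,-1){\line(1,0){2}}
\put(1,0){\line(0,1){2}}\put(6,0){\line(0,1){2}}\put(1,2){\line(1,0){5}}
\put(2,0){\line(0,1){1}}\put(4,0){\line(0,1){1}}\put(2,1){\line(1,0){2}}
\put(-0.5,-1.5){$P$}\put(-0.5,1.2){$Q$}
\end{picture}
\caption{A seam (dots) for $a=7$, with legs at $2,3,5,7$. Only the connections
within $P$ and $Q$ are drawn.}
\label{seamfig}
\end{center}
\end{figure}

Now take two patterns $P$ and $Q$ with the same top state. Put a seam on $P$,
and above it put $Q$, reflected top to bottom and moved one unit to the left
(figure \ref{seamfig}). Denote the top legs by $P_i$ and $Q_i$, and the loose
ends by $P_0$ and $Q_{k+1}$. The seam joins $P_i$ to $Q_{i+1}$ for
$0\le i\le k$.

This closes no ring. If the state has no pairs, no strand returns to the seam
and there is nothing to prove. Otherwise an innermost pair has the form
$(p,p+1)$, and its four legs are traversed in the order
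\begin{equation}
P_{p-1},\;Q_p,\;Q_{p+1},\;P_p,\;P_{p+1},\;Q_{p+2}.
\end{equation}
They merely connect $P_{p-1}$ to $Q_{p+2}$. Erasing the pair on both sides
therefore leaves a diagram of the same kind, with the same number of rings,
and the claim follows by induction. This is the induction used for the cyclic
case in Proposition 5.12 of \cite{sav}.

To complete a rectangle, pad $P$ on its left and $Q$ on its right, with the
adjacent loose end in the role of the discarded site $0$. If the padding has a
leg pointing to that loose end, this leg is the missing bond. Its strand lies
in the padding column and then leaves the rectangle, so it closes no ring.
Otherwise give the loose end a horizontal leg. The result is a pattern with
$a+1$ columns and $2b+1$ rows. Summing over the states and using the
Cauchy--Schwarz inequality,
\begin{equation}
\label{glue}
F(a+1,2b+1)\ge3^{-a}F(a,b)^2.
\end{equation}

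Gluing once more in the other direction, and padding once, gives
\begin{equation}
F(2a+3,2b+3)\ge3^{-(2a+2b+1)}F(a,b)^4.
\end{equation}
Therefore the quantity
\begin{equation}
\frac{\ln F(a,b)-(a+b+3)\ln3}{(a+3)(b+3)}
\end{equation}
does not decrease under $(a,b)\mapsto(2a+3,2b+3)$. It tends to $g$ under
iteration, and we obtain, for all $a$ and $b$,
\begin{equation}
\label{surf}
\ln F(a,b)\le ab\,g+(a+b+3)(3g+\ln3).
\end{equation}

If the columns containing the two ends of a single chain are removed from the
lattice, and the periodic boundaries are opened, at most three patterns
remain. The choice and content of these columns contribute a factor
$e^{O(m+l)}$. Thus (\ref{surf}) gives $\ln W_\infty\le Ng+O(m+l)$.

For the opposite inequality we turn patterns into single chains in four steps.
\begin{enumerate}
\item Start from all $a\times b$ patterns, whose weight is at least $e^{gab}$
by (\ref{gdef}). Pad $b$ times on the left and $b$ times on the right. The
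width becomes $a_0=a+2b$, and there are no lateral legs.

\item Gluing preserves the absence of lateral legs, because the two padding
columns are then straight strands attached to the loose ends. So (\ref{glue})
also holds within this class. After $t\ge1$ gluings the width is $w=a_0+t$, the
height is $2^t(b+1)-1$, and the logarithm of the weight is at least
\begin{equation}
f=2^t\,[\,gab-(a_0+1)\ln3\,].
\end{equation}

\item Add two rows on top. The strand from leg $x_i$ enters the first row,
runs left to $x_{i-1}+1$, steps up and returns to $x_i$. For $i<k$ it then
leaves upwards. The last strand instead covers the remaining columns in a
zigzag and leaves on the right. If there is no top leg, fill the two rows with
a hairpin open to the right. No two old legs are joined. Do this $w$ times at
the top and $w$ times at the bottom. All legs are now on the right side, whose
length $H=2^t(b+1)-1+4w$ is odd.

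\item Glue two such patterns along this side. The only legs left are the far
ends of the two padding lines. As there is no ring, the result is one chain
joining opposite corners of a rectangle with sides $A=H+1$ and $B=2w+1$. These
chains have total weight at least $3^{-H}e^{2f}$.
\end{enumerate}
Choose $a=b^2$ and $t=b$. Then $AB\sim2^{b+1}b^3$ and
$(2f-H\ln3)/(AB)\to g$ as $b\to\infty$.

These blocks are strung together in the usual way \cite{square,bgj}. Say that
a rectangle is crossed if its chain joins opposite corners; a single row or
column is an example. An odd number of crossed rectangles of equal height,
placed side by side and alternately reflected, form a crossed rectangle. Fill
a band of height $B$ with $\lfloor m/A\rfloor$ blocks, or one fewer, and
complete it with single columns. Since $A$ is even, one of the two choices has
an odd number of pieces. Stack such bands and the leftover single rows,
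alternately reflected. We get one chain from the first row to the last, and
for fixed $b$ only $O(m+l)$ sites lie outside the blocks. Letting
$m,l\to\infty$ and then $b\to\infty$ gives $\liminf N^{-1}\ln W_\infty\ge g$.
Hence $g_\infty=g$, and (i) is proved for $M=\infty$.

Two simple facts will be needed later. A $3\times3$ square is crossed by two
Hamiltonian paths, so $s_\infty(1)\ge(\ln2)/9$, and by concavity
$s_\infty(\rho)>0$ for $\rho>0$. Also $\Gamma_\infty(n)\le N3^n$, so that
(\ref{maxterm}) gives
\begin{equation}
\label{three}
g(u)\le\ln3\quad(u\le3),\qquad g(u)=\ln u\quad(u\ge3).
\end{equation}

\section{Gluing for finite chains}
\label{fin}

For finite $M$ the obstacle is that every chain must have the right length. An
\emph{$M$-pattern} is a set of disjoint chains in a rectangle, each with at
most $M$ monomers. A chain with $j<M$ monomers carries one leg, attached to one
of its ends and labelled $j$. The other bonds leaving the rectangle have label
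$0$. Let $F_M(a,b)$ be the total weight.

Cut the lattice into $a\times b$ rectangles and a margin of $O(m+l)$ sites. In
each rectangle, every incomplete piece of a chain has an end from which the
chain leaves, and we choose one such bond as its leg. Apart from the margin,
the configuration is determined by these $M$-patterns and by the bonds between
rectangles. Hence
\begin{equation}
\label{upM}
\limsup\frac{\ln W_M}{N}\le\frac{\ln F_M(a,b)+(a+b)\ln2}{ab}.
\end{equation}

An $M$-pattern can be extended along any lattice path which starts at one of
its boundary bonds. We complete the unfinished chain, if there is one, and then
lay $M$-mers in succession; the last may be unfinished and carry a new leg. In
this way a side of length $b$ can be \emph{cleared} of legs. We attach a
$b\times b$ square filled with $b$ nested L-shaped paths, which all leave
through one adjacent side. Further straight paths can then be laid parallel to
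the cleared side.

Consider two $M$-patterns of width $w\equiv1\pmod{2M}$ with the same top
labels $j_1,\dots,j_w$. Reflect one and place it above the other, with $T$
free rows in between, where
\begin{equation}
10M\le T<12M,\qquad T\equiv-2\sum_xj_x\pmod{2M}.
\end{equation}
Column $x$ of the gap, together with the unfinished chains at its two ends, is
a path with an even number $\ell_x=T+2j_x$ of sites. The sum of the $\ell_x$ is
a multiple of $M$. We rearrange these paths so that each has a multiple of $M$
sites.

For even $x$, take $r_0=0$ if $x\equiv2\pmod4$ and $r_0=5M$ otherwise. Choose
$r$ and $d$ such that
\begin{align}
r_0\le r<r_0+M,&\qquad r\equiv-j_x\pmod M,\nonumber\\
2M\le d<4M,&\qquad d\equiv\ell_x\pmod{2M}.
\end{align}
Remove the sites in rows $r+1,\dots,r+d$ of the gap from path $x$. Both
remaining parts have a multiple of $M$ sites. The removed sites form
$d/2\ge M$ vertical dominoes. A domino can be absorbed by either neighboring
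column, whose parallel bond is replaced by a detour of three bonds. The two
neighbors of an odd column offer their dominoes in different rows, so the
detours never conflict.

Going from left to right, each odd column $x$ absorbs all the dominoes left in
column $x-1$. Its number of sites is still even, and it takes between $0$ and
$M-1$ dominoes from column $x+1$ to make this number a multiple of $2M$. The
last column needs no adjustment, since the total is a multiple of $M$. Finally
all paths are cut into $M$-mers. The unfinished chains have fewer than $M$
monomers and lie at the ends of paths, so no cut falls inside them. The two
patterns have been glued.

Now start from the $M$-patterns of size $b^2\times b$. Clear both lateral sides
towards the top, and add fewer than $2M$ columns so that
$w\equiv1\pmod{2M}$. Keep only the top and bottom labels of largest weight,
losing at most a factor $M^{2w}$. Glue $b^2$ independent such patterns,
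alternately reflected, into a stack. Clear its top and bottom towards the
right, and add fewer than $2M$ rows so that its height satisfies
$H\equiv1\pmod{2M}$. Keep the labels of largest weight on the right side, and
glue two stacks along that side.

The resulting block has no legs. Since $w=b^2+O(b)$ and $H=b^3+O(b^2)$, it has
$2b^5+O(b^4)$ sites, and the logarithm of its weight is at least
$2b^2\ln F_M(b^2,b)-O(b^4)$. Here the constants may depend on $M$.

Tile the lattice with these blocks from one corner. The remaining L-shaped
region has a Hamiltonian path: cover each of its two rectangles by a zigzag,
starting from adjacent corners. Filling this path with $M$-mers leaves fewer
than $M$ empty sites. It leaves none if $u=0$ and $M$ divides $N$, because the
blocks are then full. Therefore
\begin{equation}
\liminf\frac{\ln W_M}{N}\ge
\limsup_{b\to\infty}\frac{\ln F_M(b^2,b)}{b^3}.
\end{equation}
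Together with (\ref{upM}), this shows that $g_M(u)$ exists for all the boundary
conditions and equals $\lim b^{-3}\ln F_M(b^2,b)$. In (\ref{upM}) with $a=b^2$,
let first $u\to0$ and then $b\to\infty$. This gives $g_M(0^+)\le g_M(0)$, and
the reverse inequality holds by monotonicity. The proof of (i) is complete.

\section{Bounds for long chains}
\label{res}

We begin with the upper bound in (\ref{main}). On a closed $L\times L$ square,
consider all sets of disjoint chains, of any lengths not less than two, with
at most $\epsilon N$ chain ends. Let $0<u\le3$.

Divide the square into bands of $b$ rows, and each band into $L$ vertical
segments. The leftover rows contribute a factor $e^{O(L)}$. Mark the segments
which contain a chain end. There are at most $2^{N/b}$ possible markings, each
with $k\le\epsilon N$ marked segments. A site of a marked segment is empty or
has one of ten arrangements of bonds, so its total weight is at most $13$.

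The unmarked segments form at most $k+L/b$ rectangles of height $b$, with
total width at most $N/b$. On each of them the configuration is a pattern in
the sense of section \ref{poly}. By (\ref{surf}) and (\ref{three}), a rectangle
of width $a$ contributes at most $abg+4(a+b+3)\ln3$ to the logarithm of the
weight. As $L\to\infty$, the logarithm of the total weight, divided by $N$, is
therefore at most
\begin{multline}
g+\frac{\ln2+4\ln3}{b}+\epsilon\,[\,b\ln13+4(b+3)\ln3\,]\\
\le g+\frac{5.1}{b}+(7b+13.2)\,\epsilon.
\end{multline}
With $b=\lceil\epsilon^{-1/2}\rceil$ the excess over $g$ is at most
$12.1\sqrt\epsilon+20.2\,\epsilon$, which is less than $10\sqrt{2\epsilon}$ for
$\epsilon\le1/100$.

Let $\sigma$ be the entropy per site of those configurations whose density
tends to $\rho$. We have shown that
$\sigma\le g(u)-(1-\rho)\ln u+10\sqrt{2\epsilon}$. By (\ref{three}), the
infimum (\ref{leg}) for $M=\infty$ may be restricted to $u\le3$. Hence
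\begin{equation}
\label{ends}
\sigma\le s_\infty(\rho)+10\sqrt{2\epsilon}.
\end{equation}
This also holds for $\epsilon>1/100$, since the last term then exceeds $\ln4$.
For $M$-mers we may take any $\epsilon>2\rho/M$, so
$\sigma_M\le s_\infty+20\sqrt{\rho/M}$. The right side is concave in $\rho$, and
thus bounds $s_M$ as well.

For the lower bound in (\ref{main}), cut a single chain into $M$-mers and
discard the last piece if it is too short. The chain is recovered from its
first site, one of three directions at each cut, and the discarded steps. Thus
$\sigma_M\ge\sigma_\infty-(\rho\ln3)/M$, and the same holds for the concave
envelopes. This proves (ii).

Cutting does lose information, and at full coverage the entropy of dimers is
well below the estimate for Hamiltonian walks. To prove (iii) we show that the
loss per cut vanishes as $M\to\infty$, while local motions of the new ends
provide a gain which does not.

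Write a chain as $\gamma_1,\dots,\gamma_n$, and measure distances in lattice
steps. An index $i<n$ is \emph{mobile} in either of the following cases. In
each we specify a move which becomes possible once the bond
$\gamma_i\gamma_{i+1}$ is cut.
\begin{enumerate}
\item[(a)] The sites $\gamma_{i-3}$ and $\gamma_i$ are neighbors. Replace the
bond $\gamma_{i-3}\gamma_{i-2}$ by $\gamma_{i-3}\gamma_i$, so that
$\gamma_{i-2}$ becomes the end.
\item[(b)] The site $\gamma_{i-1}$ has an unvisited neighbor $v$, possibly just
outside the square, which is not a neighbor of $\gamma_{i+1}$. Move the end
monomer from $\gamma_i$ to $v$.
\end{enumerate}
These are the backbite and end rotation moves of Monte Carlo work
\cite{moves}. In both cases the new end is at distance $2$ from $\gamma_i$ and
is not a neighbor of $\gamma_{i+1}$, so it is at distance $3$ from
$\gamma_{i+1}$.

We first show that chains with few mobile indices have little entropy. Call an
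elementary square of the infinite lattice odd if it contains an odd number of
bonds of the chain. The odd squares and the two endpoints determine the chain.
Indeed, the symmetric difference of two chains with the same data has an even
number of bonds at every site and on every square. If it were not empty, its
highest row would contain a horizontal bond, and the square above that bond
would contain no other.

Let $R$ be the number of mobile indices, and $V$ the number of unvisited sites
next to the chain. If $\gamma_j$ is the last neighbor of such a site along the
chain and $j\le n-2$, then $j+1$ is mobile by (b). Hence $V\le3(R+2)$. Let
$n_3$ count the squares with three bonds, $n_1$ those with one bond and four
visited corners, and $n_*$ those with both visited and unvisited corners. Then
$n_3\le R+1$ by (a), and $n_*\le4V$.

Sum, over all squares, twice the number of bonds minus the number of visited
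corners. The result is $4(n-1)-4n=-4$. The three kinds of squares contribute
$2$, $-2$ and at most $1$, respectively, and the others at most $0$. So
$n_1\le n_3+n_*/2+2$, and the number of odd squares is at most
\begin{equation}
n_1+n_3+n_*\le20R+40.
\end{equation}
Put $h(p)=-p\ln p-(1-p)\ln(1-p)$. For $20\delta<1/2$ it follows that at most
$e^{Nh(20\delta)+o(N)}$ chains have $R\le\delta N$.

Now fix $\rho$ with $\sigma_\infty(\rho)>0$, and a sequence of squares and
lengths $n$ which attains this value. Let $\gamma$ be uniformly distributed
among the chains of $n$ monomers. Choose $0<\delta<1/40$ with
$h(20\delta)<\sigma_\infty(\rho)$. Then $R>\delta N$ with probability tending to
one.

Let $\pi_N(k)$ be the expected fraction of indices $i$ for which $\gamma_i$ and
$\gamma_{i+k}$ are at distance at most $10$. There are $220$ other sites within
this distance of a given one, so $\sum_{k\ge1}\pi_N(k)\le220$. Along a
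subsequence $\pi_N(k)\to\pi(k)$ for all $k$. The limit is summable, and hence
\begin{equation}
\label{eta}
\eta_M\equiv2\sum_{k\ge M}\pi(k)+\frac{220}{M}\longrightarrow0
\qquad(M\to\infty).
\end{equation}

Fix $M>10$ and an integer $J$, both so large that $\eta=\eta_M+3/J<1/2$. Divide
the indices into consecutive stretches of length $(J+1)M$, ignoring an
incomplete last one. In each stretch choose, independently and uniformly, a
residue class modulo $M$, and cut the bond $\gamma_i\gamma_{i+1}$ for its $J+1$
members $i$. Keep the $J$ chains of $M$ monomers between the first and last
cuts of each stretch, and erase everything else.

Call the cut $i$ \emph{bad} if it is the first or last of its stretch, or if
$\gamma_i$ is within distance $10$ of $\gamma_{i'}$ for another cut $i'$.
Otherwise call it good. Two indices in different stretches are both cuts with
probability $1/M^2$. In one stretch they must differ by $jM$ with $j\le J$, and
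the probability is then $1/M$. For large $N$, the expected number of bad cuts
is thus at most
\begin{equation}
\frac nM\Big[\frac2J+2\sum_{j=1}^J\pi_N(jM)+\frac{220}{M}\Big]
\le\frac{\eta n}{M}.
\end{equation}
The number $I$ of cuts which are both good and mobile therefore satisfies
\begin{equation}
\label{good}
\langle I\rangle\ge(\delta-\eta)N/M-o(N).
\end{equation}

At each of these $I$ cuts, independently with probability $1/7$, perform one
of the available moves, chosen by a fixed rule. A move involves only sites
within distance $2$ of $\gamma_i$, so different moves do not interfere. The
outcome $Y$ is a configuration of $M$-mers in the square enlarged by one
layer. Its number of monomers is not random, and its density tends to
$\rho J/(J+1)$.

The Shannon entropy of all the random choices together is at least
$\ln\Gamma_\infty(n)+\langle I\rangle h(1/7)$. These choices can be
reconstructed from $Y$ and the following data, for each of which we bound the
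conditional entropy.
\begin{enumerate}
\item The set of chain ends of $Y$ which come from bad cuts, and the direction
of the cut bond at each. There are at most $2n/M$ ends, and on average at most
$2\eta n/M$ are of this kind. By concavity of $h$, the cost is at most
$(2n/M)[h(\eta)+\eta\ln3]$.

\item How to undo the moves. The other ends form pairs at distance $1$ or $3$,
and ends of different pairs are at distance at least $7$. The pairs can
therefore be recognized, and distance $3$ signals a move. We must say which end
moved, and whether by (a), which is its own inverse, or by (b), which allows at
most two former positions. This makes at most six possibilities, and the cost
is at most $\langle I\rangle(\ln6)/7$.

\item The site $\gamma_1$, the residue classes and the erased steps. Apart from
a term $o(N)$, this takes at most $\ln M+(M+1)\ln4$ per stretch, and at most
$4N/J$ in all.
\end{enumerate}
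With these data we undo the moves, restore the cut bonds and follow the chain
from $\gamma_1$.

Subtracting the three costs gives a lower bound on the Shannon entropy of $Y$,
and hence on the logarithm of the number of $M$-mer configurations. Using
(\ref{good}) and $h(1/7)-(\ln6)/7=\ln(7/6)$, we find
\begin{multline}
s_M\Big(\frac{\rho J}{J+1}\Big)\ge\sigma_\infty(\rho)-\frac4J\\
+\frac1M\Big[(\delta-\eta)\ln\frac76-2h(\eta)-2\eta\ln3\Big].
\end{multline}
Let $J\to\infty$, using the continuity of $s_M$, and then let $M\to\infty$,
using (\ref{eta}). The result is
\begin{equation}
\label{gain}
\liminf_{M\to\infty}M\,[\,s_M(\rho)-\sigma_\infty(\rho)\,]
\ge\delta\ln\frac76.
\end{equation}

Finally, take any $\rho>0$. The point $(\rho,s_\infty(\rho))$ is a convex
combination of at most two points of the graph of $\sigma_\infty$. Since
$s_\infty(\rho)>0$, one of them has positive weight and $\sigma_\infty>0$, so
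that (\ref{gain}) applies to it. At the other point either (\ref{gain}) applies
too, or $\sigma_\infty=0\le s_M$. The concavity of $s_M$ now gives
(\ref{above}).

\section{Conclusion}
\label{conc}

We have shown that, at every density $0<\rho\le1$ and for all sufficiently
large $M$,
\begin{equation}
\frac{c(\rho)}{M}\le s_M(\rho)-s_\infty(\rho)\le20\sqrt{\frac{\rho}{M}},
\end{equation}
with $c(\rho)>0$. The upper bound holds for every $M$. By (\ref{ends}) it also
holds for any mixture of chains of at least two monomers whose mean length is
$M$.

These results extend the picture obtained in \cite{ds} from a few molecular
weights to all of them, and prove several of its features. In (i) we may let
$l$ diverge first. Thus the strip entropies at full coverage have the same
limit along every class of widths. By (\ref{main}), $s_M$ converges uniformly
to $s_\infty$, so a single chain does represent the limit of infinite molecular
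weight. In particular $s_M(1)$ tends to the entropy of Hamiltonian walks.

The maximum of $s_M$ over $\rho$ tends to $g_\infty(1)$. This is the logarithm
of the growth constant of walks crossing a square \cite{whit}, estimated in
\cite{bgj} as $\ln1.744550\approx0.5565$. The densities at which the maxima
occur can accumulate only at maximizers of $s_\infty$. Since the limit is
approached from above, the supremum of $s_M(\rho)$ over $M$ exceeds
$s_\infty(\rho)$ at each positive density, and it is attained at finitely many
finite values of $M$.

We have not shown that the maximum lies at $M=4$, and our constants are too
large to sharpen the numerical estimates for short chains. The exact order of
the correction also remains open. The power laws predicted for the ends of
dense and compact polymers \cite{dupsal,jk} suggest that it is $(\ln M)/M$,
which lies between our two bounds.

\end{document}
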